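\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}

\title[One-sided maximal operators in higher dimensions]{On the Weighted Problem for One-Sided Maximal Operators: Reduction of Dimension and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

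\begin{abstract}
Sawyer described the weights for the one-sided Hardy--Littlewood maximal operator on the line, and Forzani, Mart\'in-Reyes and Ombrosi settled the weak type in the plane. Wang has recently shown that their two-weight theorem is false on $\R^d$ for $d\ge3$. For every $d$ and every $1<p<\infty$, we give necessary and sufficient conditions on a weight $w$ for the weak type and for the strong type $(p,p)$ of the one-sided maximal operator $M_d^+$. Each condition is a two-weight inequality on $\Z^{d-1}$ for the averages of $w$ and $w^{1-p'}$ over adjacent layers of cubes. Conversely, every finite lattice inequality of this kind is produced by a single weight on $\R^d$. We then prove that the problem is universal: for a suitable weight, $M_d^+$ acts as any prescribed positive matrix and has a comparable norm. This holds for the strong type when $d\ge4$, for the weak type when $d\ge5$, and one dimension lower for pairs of weights. Already for $d=3$ and one weight, Sawyer's testing condition is insufficient for the strong type, even if it is imposed on all measurable sets.
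\end{abstract}

\maketitle

\section{Introduction}

The maximal function first considered by Hardy and Littlewood averages on only one side of a point. Its version on $\R^d$ is
$$
M_d^+f=\sup_{h>0}T_hf,
\qquad
T_hf(x)=\frac1{h^d}\int_{x+[0,h]^d}|f(y)|\,dy .
$$
It is the model, through transference, for the ergodic maximal operator of $d$ commuting flows.

Throughout, $1<p<\infty$ and $q\in\{p,\infty\}$, with $L^{p,p}=L^p$. The problem is to decide when
\begin{equation}\label{eq:problem}
M_d^+:L^p(v)\longrightarrow L^{p,q}(w).
\end{equation}
In a \emph{pair of weights} we assume that $w\ge0$, $v>0$, and that $w$, $v$ and $\sigma=v^{1-p'}$ are locally integrable. When we speak of \emph{a weight} $w$, we mean that $v=w$. Cubes are half-open and parallel to the axes. For a cube $Q$ of side $\ell(Q)$, we write $\av{u}_Q$ for the average of $u$ over $Q$, and
$$
Q^{(i)}=Q+i\,\ell(Q)\,\e,\qquad \e=(1,\dots,1),\quad i\in\Z .
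$$
A necessary condition for \eqref{eq:problem} is the one-sided Muckenhoupt condition
$$
A_{p,d}^+(w,v)=\sup_Q\,\av{w}_Q\av{\sigma}_{Q^{(1)}}^{p-1}<\infty .
$$

On the line, Sawyer \cite{Saw86} proved that this condition characterizes the two-weight weak type and the one-weight strong type. He also showed that the two-weight strong type can be tested on the functions $\sigma\one_I$, where $I$ is an interval. In the plane, Forzani, Mart\'in-Reyes and Ombrosi \cite{FMO} proved that the Muckenhoupt condition characterizes the two-weight weak type. Ombrosi \cite{Omb} treated a dyadic variant in all dimensions, Lerner and Ombrosi \cite{LO} obtained partial results on the strong type, and Berra \cite{Ber} studied the restricted weak type. Recently Wang \cite{Wang} constructed, for each $d\ge3$, a pair of different weights which satisfies the Muckenhoupt condition but not the weak-type inequality. He also reports counterexamples of Ombrosi and Nazarov at $p=1$. His theorem leaves two questions: what happens for one weight, and what condition should replace the Muckenhoupt condition?

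Our answer uses a lattice operator whose normalization is independent of the dimension. For $n\ge0$, $\beta>0$ and $x\in\Z^n$, put
$$
\cM_{n,\beta}\,\phi=\sup_{r=1,2,\dots}\cT_r\phi,
\qquad
\cT_r\phi(x)=\frac1{r^\beta}\sum_{y\in x+\{0,\dots,r-1\}^n}|\phi(y)| .
$$
For $\mu,\nu\ge0$ on $\Z^n$, let $\cN_q^{n,\beta}(\mu,\nu)$ be the best constant in
$$
\|\cM_{n,\beta}(g\nu)\|_{\ell^{p,q}(\mu)}\le C\|g\|_{\ell^p(\nu)} .
$$
We omit $n$ and $\beta$ when they are clear. A cube $Q\subset\R^d$ and an index $j\in\{1,\dots,d\}$ determine a \emph{layer} of cubes
$$
Q_m=Q+\ell(Q)\,(m_1,\dots,m_{j-1},0,m_j,\dots,m_{d-1}),\qquad m\in\Z^{d-1}.
$$
For a weight $w$, define
$$
\mu_{Q,j}(m)=\av{w}_{Q_m},\qquad
\nu_{Q,j}(m)=\av{\sigma}_{Q_m^{(1)}},\qquad
\cL_q(w)=\sup_{Q,j}\,\cN_q^{d-1,d}(\mu_{Q,j},\nu_{Q,j}).
$$

\begin{theorem}\label{thm:reduction}
Let $d\ge1$ and let $w$ be a weight on $\R^d$. Then $M_d^+$ maps $L^p(w)$ boundedly into $L^{p,q}(w)$ if and only if $\cL_q(w)<\infty$. More precisely, $A_{p,d}^+(w,w)\le\cL_q(w)^p$ and
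$$
2^{-d}\cL_q(w)\le\|M_d^+\|_{L^p(w)\to L^{p,q}(w)}\le C\,\cL_q(w),
$$
where $C$ depends only on $d$, $p$ and $A_{p,d}^+(w,w)$.
\end{theorem}

For $d=1$ the lattice is one point and $\cL_q(w)^p=A_{p,1}^+(w,w)$, so this is Sawyer's one-weight theorem. In general, the equality of the two weights removes one dimension from the problem. The next theorem shows that the remaining two-weight problem is arbitrary. The implicit constants in the following statements depend only on $d$ and $p$.

\begin{theorem}\label{thm:lifting}
Let $d\ge2$, and let $\mu,\nu\ge0$ have finite supports $X,Y\subset\Z^{d-1}$. There are a weight $w$ on $\R^d$ and pairwise disjoint boxes $U_x$ $(x\in X)$ and $V_y$ $(y\in Y)$, with $w(U_x)=\mu(x)$ and $\sigma(V_y)=\nu(y)$, such that
$$
M_d^+\Bigl(\sigma\sum_{y}g(y)\one_{V_y}\Bigr)\simeq\cM_{d-1,d}(g\nu)(x)\quad\text{on }U_x
$$
for every $g\ge0$, and
$$
\cN_q^{d-1,d}(\mu,\nu)\lesssim\|M_d^+\|_{L^p(w)\to L^{p,q}(w)}\lesssim1+\cN_q^{d-1,d}(\mu,\nu).
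$$
\end{theorem}

The criterion in Theorem~\ref{thm:reduction} is still a norm inequality, and one would like to replace it by a condition of Muckenhoupt or Sawyer type. The obstruction is that the problem contains the norm problem for every positive matrix.

\begin{theorem}\label{thm:universal}
Suppose that $q=p$ and $d\ge4$, or that $q=\infty$ and $d\ge5$. Let $B$ be a square matrix of any size, with positive entries and $\|B\|_{\ell^p\to\ell^{p,q}}\ge1$. There are a weight $w$ on $\R^d$ and two families $(f_l)$ and $(\psi_k)$, each consisting of nonnegative, disjointly supported functions of norm one in $L^p(w)$, such that
$$
M_d^+\Bigl(\sum_lc_lf_l\Bigr)\simeq(Bc)_k\,\psi_k\quad\text{on }\{\psi_k>0\}
$$
for every $k$ and every vector $c\ge0$, and
$$
\|M_d^+\|_{L^p(w)\to L^{p,q}(w)}\simeq\|B\|_{\ell^p\to\ell^{p,q}} .
$$
For pairs of weights, with $L^p(v)$ as the domain, the same holds when $q=p$ and $d\ge3$, and when $q=\infty$ and $d\ge4$.
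\end{theorem}

The weights are built explicitly from the entries of $B$. Thus a quantitative solution of the two-weight weak-type problem of \cite{Wang} in dimension four would determine the weak norm of every positive matrix, up to a factor independent of its size. We do not claim that the dimensions in Theorem~\ref{thm:universal} are the smallest possible. The two most natural substitutes for the Muckenhoupt condition already fail one dimension earlier.

\begin{theorem}\label{thm:tests}
\begin{enumerate}
\item[(i)] For $d\ge3$ there is a weight $w$ on $\R^d$ such that
$$
\int_{\R^d}M_d^+(\sigma\one_E)^p\,w\lesssim\sigma(E)\quad\text{for every measurable set }E,
$$
but $M_d^+$ is unbounded on $L^p(w)$.
\item[(ii)] For $d\ge4$ there is a weight $w$ on $\R^d$ such that the averages $T_h$ are uniformly bounded on $L^p(w)$, but $M_d^+$ is unbounded from $L^p(w)$ to $L^{p,\infty}(w)$.
\end{enumerate}
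For pairs of weights, \textup{(i)} holds for $d\ge2$ and \textup{(ii)} holds for $d\ge3$.
\end{theorem}

By contrast with (ii), in the example of \cite{Wang} a single average is already unbounded.

The proof of Theorem~\ref{thm:reduction} replaces the order relation between two points by the order relation between two dyadic cubes, at the largest scale where this is harmless. The scales that occur are separated by an entropy estimate. That estimate is a relative of the summation conditions of Fefferman, Kenig and Pipher \cite{FKP} and Buckley \cite{Buc}, and we use it in the manner of the entropy bumps of Treil and Volberg \cite{TV}. One step uses Lerner's pointwise proof of Muckenhoupt's theorem \cite{Ler}. For the other theorems we follow the plan of \cite{Wang}, which is to put a finite operator inside the lattice maximal operator and then pass to $\R^d$. We also use the known fact that incidences between points and axis-parallel lines in a grid can be encoded by four order relations; see \cite{Hid}, and \cite{BCSTT,Tom} for related constructions.

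Section~2 contains the proof of Theorem~\ref{thm:reduction}. Section~3 constructs the finite lattice examples, and Section~4 turns lattice pairs into weights on $\R^d$. Section~5 completes the proofs of Theorems~\ref{thm:universal} and~\ref{thm:tests}.

\section{The lattice problem and the reduction of dimension}

We write $x\preceq y$ if $x_j\le y_j$ for all $j$. For a vector, $|x|$ is the maximum norm. The cube $aQ$ is concentric with $Q$ and has side $a\ell(Q)$. Since $\sigma^pv=\sigma$, the norm in \eqref{eq:problem} is the norm of $f\mapsto M_d^+(f\sigma)$ from $L^p(\sigma)$ to $L^{p,q}(w)$. In this section $v=w$, $\cM=\cM_{d-1,d}$ and $A=A_{p,d}^+(w,w)$.

\subsection{Lattice problem and necessity}
By homogeneity,
\begin{equation}\label{eq:scaling}
\cN_q(a\mu,b\nu)=a^{1/p}b^{1/p'}\cN_q(\mu,\nu),\qquad a,b>0 .
\end{equation}
Taking $g=\one_{\{0\}}$ and $r=1$ gives $A\le\cL_q(w)^p$. Also $A\ge1$, by the differentiation theorem.

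\begin{proof}[Proof of necessity in Theorem~\ref{thm:reduction}]
Fix $Q$, $j$ and $g\ge0$, and let $f=\sum_mg(m)\one_{Q_m^{(1)}}$. If $x\in Q_m$, the cube $x+[0,2r\ell(Q)]^d$ contains $Q_{m'}^{(1)}$ for all $m'\in m+\{0,\dots,r-1\}^{d-1}$. Hence
$$
M_d^+(f\sigma)\ge2^{-d}\cM(g\nu_{Q,j})(m)\quad\text{on }Q_m .
$$
Since $w(Q_m)=|Q|\mu_{Q,j}(m)$ and $\|f\|_{L^p(\sigma)}=|Q|^{1/p}\|g\|_{\ell^p(\nu_{Q,j})}$, the lower bound follows.
\end{proof}

\subsection{Singular cubes}
We use Gehring's lemma in the following form \cite[Theorem~6.6]{Giu}. If $u\ge0$ is locally integrable and $\av{u}_Q\le C_0\av{u^{1/2}}_{2Q}^2$ for all cubes, then $\av{u^s}_Q^{1/s}\le C\av{u}_{2Q}$ for all cubes, where $s>1$ and $C$ depend only on $d$ and $C_0$. For a given $s>1$, write
$$
u^*(Q)=|Q|\,\av{u^s}_Q^{1/s}\ge u(Q).
$$

\begin{lemma}\label{lem:RH}
Suppose that $A<\infty$. There are $s>1$ and $C$, depending only on $d,p,A$, such that for every cube $Q$,
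$$
w(Q)\le A\,w(Q^{(1)}),\qquad w^*(Q)\le Cw(Q^{(2)}),\qquad\sigma^*(Q)\le C\sigma(Q^{(-2)}).
$$
\end{lemma}

\begin{proof}
If $E\subset Q^{(1)}$ has positive measure, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\av{w}_E\ge\av{w^{1/2}}_E^2\ge\av{\sigma}_E^{1-p}\ge\frac1A\Bigl(\frac{|E|}{|Q|}\Bigr)^{p-1}\av{w}_Q .
\end{equation}
The choice $E=Q^{(1)}$ proves the first claim. The choice $E=Q^{(1)}\cap2Q$ verifies the hypothesis of Gehring's lemma, so $w^*(Q)\le Cw(3Q)$. Applying \eqref{eq:jensen} to the cube $3Q$ and the set $Q^{(2)}\subset(3Q)^{(1)}$ gives $w(3Q)\le Cw(Q^{(2)})$. For the last claim, reflect in the origin and exchange $(w,p)$ with $(\sigma,p')$. Finally, take the smaller of the two exponents $s$.
\end{proof}

Let $u>0$ be locally integrable, and put $\kappa=\frac12\,32^{-d}$. A dyadic cube $Q$ is \emph{$u$-regular} if
$$
u(P)>\kappa\,u(9Q)\quad\text{for every dyadic }P\subset9Q\text{ with }\ell(P)=\ell(Q).
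$$
Otherwise it is \emph{$u$-singular}.

\begin{lemma}\label{lem:entropy}
If $u^s$ is locally integrable for some $s>1$, then for every dyadic cube $R$,
$$
\sum_{\substack{Q\subset R\\ Q\ u\text{-singular}}}u(Q)\le C_{d,s}\,u(R)\Bigl(1+\log\frac{u^*(R)}{u(R)}\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\tilde u=u\one_R$, $u_t=T_t\tilde u$, $\Phi(a)=a\log a$ and $\cH(t)=\int_{\R^d}\Phi(u_t)$. Fix a dyadic length $\ell\le\ell(R)$. The number $\bar a=u_{16\ell}(x)$ is the mean of the numbers $a_m=u_{\ell/2}(x+\ell m/2)$, $m\in\{0,\dots,31\}^d$. With $\Psi(a)=a\log a-a+1\ge0$, put
$$
\Delta_\ell(x)=32^{-d}\sum_m\Phi(a_m)-\Phi(\bar a)=32^{-d}\,\bar a\sum_m\Psi(a_m/\bar a)\ge0,
$$
where the last expression is zero if $\bar a=0$. Then $\int\Delta_\ell=\cH(\ell/2)-\cH(16\ell)$.

Let $Q\subset R$ be a singular cube of side $\ell$. There is a dyadic $P\subset9Q$ of side $\ell$ with $\tilde u(P)\le\kappa\tilde u(9Q)$. Indeed, if $9Q\subset R$ this is the definition, and otherwise we can take $P$ disjoint from $R$. For $x\in Q^{(-5)}$, the cube $x+[0,16\ell)^d$ contains $9Q$, and one of its $32^d$ cells of side $\ell/2$ lies in $P$. For this cell, $a_m\le32^d\kappa\bar a=\bar a/2$. Therefore
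$$
\Delta_\ell(x)\ge32^{-d}\Psi(1/2)\,\bar a\ge c_d\av{u}_Q,\qquad x\in Q^{(-5)} .
$$
So the sum of $u(Q)$ over the singular cubes $Q\subset R$ of side $\ell$ is at most $C_d\bigl(\cH(\ell/2)-\cH(16\ell)\bigr)$.

The sum of these differences over $\ell=2^{-k}\ell(R)$, $0\le k\le k_0$, telescopes. For large $k_0$ it leaves five terms $\cH(t)$, and five terms $-\cH(t)$ with $t\le16\ell(R)$. For such $t$, the function $u_t$ has integral $u(R)$ and is supported in a set of measure at most $17^d|R|$. Jensen's inequality gives
$$
u(R)\log\bigl(17^{-d}\av{u}_R\bigr)\le\cH(t)\le\int_Ru\log u .
$$
Thus the sum in the lemma is at most $C_du(R)+C_d\int_Ru\log(u/\av{u}_R)$. By Jensen's inequality for the probability measure $u\one_R\,dx/u(R)$, the last integral is at most $s'u(R)\log(u^*(R)/u(R))$.
\end{proof}

Let $\cF(u)$ be the family of dyadic cubes whose parent is $u$-singular. We regard $u^*$ as a measure on this countable set.

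\begin{lemma}\label{lem:embedding}
Let $u^s$ be locally integrable and let $1<t<\infty$. Then
\begin{equation}\label{eq:analysis}
\sum_{Q\in\cF(u)}\Bigl(\int_Q|f|u\Bigr)^tu^*(Q)^{1-t}\le C_{d,s,t}\int|f|^tu
\end{equation}
and
\begin{equation}\label{eq:synthesis}
\Bigl\|\sum_{Q\in\cF(u)}c_Q\one_Q\Bigr\|_{L^{p,q}(u)}\le C_{d,s,p}\,\|c\|_{\ell^{p,q}(\cF(u),u^*)} .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$, let $\cF_k$ consist of the $Q\in\cF(u)$ with $2^k\le u^*(Q)/u(Q)<2^{k+1}$. Every $Q\in\cF(u)$ strictly contained in a dyadic cube $R$ is a child of a singular cube contained in $R$. Hence, for $R\in\cF_k$, Lemma~\ref{lem:entropy} gives
$$
\sum_{Q\in\cF_k,\ Q\subset R}u(Q)\le C(k+1)u(R).
$$
By passing to maximal cubes, the same holds for every dyadic $R$. The dyadic Carleson embedding theorem for the measure $u\,dx$ now bounds the contribution of $\cF_k$ to \eqref{eq:analysis} by $C(k+1)2^{k(1-t)}\int|f|^tu$. These bounds are summable in $k$.

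By duality, \eqref{eq:analysis} says that $c\mapsto\sum c_Q\one_Q$ is bounded from $\ell^{t'}(u^*)$ to $L^{t'}(u)$. Since $t$ is arbitrary, this gives \eqref{eq:synthesis} for $q=p$, and real interpolation gives it for $q=\infty$.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:reduction}]
Assume that $\cL=\cL_q(w)<\infty$. Then $A<\infty$, and we fix $s$ from Lemma~\ref{lem:RH}. Constants may depend on $d,p,A$. Let $0\le f\in L^p(\sigma)$.

For dyadic cubes $P,Q$ of the same side $\ell$, define
$$
Q=P+\ell\,m(P,Q),\qquad\gamma(P,Q)=\min_jm_j(P,Q).
$$
A pair with $\gamma(P,Q)\ge0$ is \emph{admissible} if $\gamma(P,Q)\ge5$, or $P$ is $w$-regular, or $Q$ is $\sigma$-regular.

Up to a factor $2^d$, it is enough to estimate $T_h(f\sigma)(x)$ for $h\in2^{\Z}$. Let $y\in x+(0,h]^d$. For dyadic $\ell\le h$, the dyadic cubes $P\ni x$ and $Q\ni y$ of side $\ell$ satisfy $0\le m_j(P,Q)\le h/\ell$ for all $j$. They form an admissible pair when $\ell$ is small. Select the admissible pair with the largest $\ell\le h$. As $y$ varies, the selected cubes $Q$ cover $x+(0,h]^d$.

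\smallskip
\emph{Step 1: selected pairs with $\ell=h$.}
There are at most $2^d$ of them. Here $Q\subset3P$ and $\gamma\le1$, so one of the two cubes is regular. If $P$ is $w$-regular, then $P^{(-4)}\subset9P\cap(7P)^{(-1)}$ gives
$$
w(7P)\sigma(7P)^{p-1}\le\kappa^{-1}w(P^{(-4)})\sigma(7P)^{p-1}\le C|P|^p .
$$
If $Q$ is $\sigma$-regular, we use $Q^{(4)}$ and obtain the same bound for $7Q$. Both $7P$ and $7Q$ contain the cube $K$ with centre $x$ and side $4h$, and $K\supset Q$. Thus $w(K)\sigma(Q)^{p-1}\le C|Q|^p$.

Let $M_\sigma$ be the dyadic maximal operator for $\sigma\,dx$, and let $M_w^c$ be the centred maximal operator over cubes for $w\,dx$. As in \cite{Ler},
$$
\av{f\sigma}_Q^{p-1}\le\frac{C|Q|}{w(K)}\inf_Q(M_\sigma f)^{p-1}\le C\,G(x)^{p-1},
\qquad
G=\bigl[M_w^c\bigl((M_\sigma f)^{p-1}/w\bigr)\bigr]^{1/(p-1)} .
$$
The operators $M_w^c$ and $M_\sigma$ are bounded on $L^{p'}(w)$ and $L^p(\sigma)$ respectively. Hence $\|G\|_{L^p(w)}\le C\|f\|_{L^p(\sigma)}$.

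\smallskip
\emph{Step 2: selected pairs with $\ell<h$.}
The parents of such a pair are not admissible. Hence
\begin{equation}\label{eq:pairs}
P\in\cF(w),\qquad Q\in\cF(\sigma),\qquad0\le\gamma(P,Q)\le9 .
\end{equation}
Consider all admissible pairs which satisfy \eqref{eq:pairs}. Say that a pair has type I if $\gamma\ge5$ or $P$ is $w$-regular, and type II otherwise. Divide the pairs into at most $20d$ classes according to the type, the value of $\gamma$, and the first index $j$ with $m_j=\gamma$. For a fixed class $\mathcal P$ and $P\in\cF(w)$, let
$$
c_P=\sup_{h\in2^{\Z},\ h\ge\ell(P)}\ \frac1{h^d}
\sum_{\substack{Q:\ (P,Q)\in\mathcal P\\ |m(P,Q)|\le h/\ell(P)}}\int_Qf\sigma .
$$
The selected pairs in $\mathcal P$ contribute at most $\sum_Pc_P\one_P(x)$ to $T_h(f\sigma)(x)$, for every $h$. In view of Step~1, \eqref{eq:synthesis} and $\cL\ge1$, it remains to prove that
\begin{equation}\label{eq:goal}
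\|c\|_{\ell^{p,q}(\cF(w),w^*)}\le C\cL\,\|f\|_{L^p(\sigma)} .
\end{equation}

\smallskip
\emph{Step 3: moving the pairs into adjacent layers.}
Put $i=\gamma-3$ for type I and $i=2$ for type II, and set
$$
\widetilde P=P^{(i)},\qquad\widetilde Q=Q^{(i+1-\gamma)} .
$$
These shifts are the same for the whole class. We claim that
\begin{equation}\label{eq:shift}
w^*(P)\le Cw(\widetilde P),\qquad\sigma^*(Q)\le C\sigma(\widetilde Q),\qquad(P,Q)\in\mathcal P .
\end{equation}
By Lemma~\ref{lem:RH}, it suffices to bound $w(P^{(2)})$ and $\sigma(Q^{(-2)})$ in this way. For type I we have $\widetilde Q=Q^{(-2)}$. If $\gamma\ge5$, then $2\le i\le6$ and $w(P^{(2)})\le A^4w(\widetilde P)$. If $\gamma\le4$, then $P$ is $w$-regular and $-3\le i\le1$, so $w(P^{(2)})\le\kappa^{-1}w(\widetilde P)$. For type II we have $\widetilde P=P^{(2)}$, the cube $Q$ is $\sigma$-regular, and $\widetilde Q=Q^{(3-\gamma)}\subset9Q$. So $\sigma(Q^{(-2)})\le\kappa^{-1}\sigma(\widetilde Q)$. This proves \eqref{eq:shift}.

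We have $\widetilde Q^{(-1)}=\widetilde P+\ell\,(m(P,Q)-\gamma\e)$. The vector $m(P,Q)-\gamma\e$ has $j$th coordinate zero, and its other coordinates lie between $0$ and $|m(P,Q)|$. In particular, $\widetilde P$ and $\widetilde Q^{(-1)}$ belong to the same layer with index $j$.

Fix a dyadic layer $(R_m)_{m\in\Z^{d-1}}$ of side $\ell$ with this index. Let $\mu(m)=w(R_m)$ and $\nu(m)=\sigma(R_m^{(1)})$. By \eqref{eq:scaling}, $\cN_q(\mu,\nu)\le\ell^d\cL$. Define $g(m)=\nu(m)^{-1}\int_Qf\sigma$ if $R_m^{(1)}=\widetilde Q$ for the second member $Q$ of some pair in $\mathcal P$, and $g(m)=0$ otherwise. Taking $r=2h/\ell$ in the definition of $\cM$, we get
$$
c_P\le2^d\ell^{-d}\cM(g\nu)(m)\quad\text{when }\widetilde P=R_m .
$$
By \eqref{eq:shift}, the part of $c$ belonging to this layer therefore has $\ell^{p,q}(w^*)$ norm, raised to the power $p$, at most
$$
C\cL^p\sum_mg(m)^p\nu(m)\le C\cL^p\sum_Q\Bigl(\int_Qf\sigma\Bigr)^p\sigma^*(Q)^{1-p}.
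$$
The last sum is over the $Q\in\cF(\sigma)$ for which $\widetilde Q^{(-1)}$ lies in the layer.

Every dyadic cube lies in exactly one dyadic layer with index $j$. For both values of $q$, the $p$th power of the $\ell^{p,q}$ norm is subadditive on disjointly supported sequences. Summing over the layers of all sizes, and using \eqref{eq:analysis} with $u=\sigma$ and $t=p$, we obtain \eqref{eq:goal}.
\end{proof}

\section{Finite lattice examples}

In this section $\beta>0$ is arbitrary, and implicit constants depend only on $p$ and $\beta$. An example in $\Z^n$ gives one in every higher dimension, by appending zero coordinates. We write $\phi[E]=\sum_{y\in E}\phi(y)$.

The following observation will be used several times. Let $\phi\ge0$ be supported in a finite set $Y$, let $R$ be a positive integer, and let $\eps>0$. Suppose that $\{y\in Y:x\preceq y\}$ is the disjoint union of $E$ and $E'$, where $R\le|y-x|\le2R$ on $E$ and $|y-x|\ge\eps^{-1/\beta}R$ on $E'$. Then
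\begin{equation}\label{eq:nearfar}
3^{-\beta}\phi[E]\le R^\beta\cM\phi(x)\le\phi[E]+\eps\phi[E'] .
\end{equation}
Indeed, a point $y\succeq x$ is counted in $\cT_r\phi(x)$ exactly when $r>|y-x|$. For the lower bound take $r=3R$.

\subsection{From matrices to lines in a grid}
Let $B=(b_{kl})$ be a finite nonnegative matrix, acting by $(Bc)_k=\sum_lb_{kl}c_l$. Suppose that its rows and columns have positive masses $\mu_0(k)$ and $\nu_0(l)$, and write $\|B\|_{p,q}$ for its norm from $\ell^p(\nu_0)$ to $\ell^{p,q}(\mu_0)$.

A \emph{cover} of $B$ is obtained as follows. Each row $k$ and each column $l$ is replaced by a finite nonempty \emph{fibre}, $X_k$ or $Y_l$, over which its mass is spread uniformly. The entry $b_{kl}$ is replaced by a nonnegative $X_k\times Y_l$ block whose row sums all equal $b_{kl}$ and whose column sums are equal to each other. On functions which are constant on the fibres, a cover acts as $B$.

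\begin{lemma}\label{lem:cover}
If $S$ is a cover of $B$, then $\|B\|_{p,q}\le\|S\|_{p,q}\le p'\|B\|_{p,q}$.
\end{lemma}

\begin{proof}
The first inequality is clear. Each block is $b_{kl}$ times a positive operator which preserves constants and means. Such an operator is a contraction between the normalized $L^p$ spaces of the fibres. Minkowski's inequality on each $X_k$ gives $\|S\|_{p,p}\le\|B\|_{p,p}$.

Let $q=\infty$, and denote the row masses of $S$ by $\mu_1$. Adjoints are taken with respect to the masses, so that $S^*$ is a cover of $B^*=(b_{lk}^*)$. Kolmogorov's inequality and duality give
$$
\|B^*\one_F\|_{p'}\le p'\|B\|_{p,\infty}\,\mu_0[F]^{1/p'}
$$
for every set $F$ of rows of $B$. Let $E$ be a set of rows of $S$, and let $\theta_k$ be its density in $X_k$. On $Y_l$, the function $S^*\one_E$ has the form $\sum_kb_{lk}^*\varphi_{kl}$, where $0\le\varphi_{kl}\le1$ and $\varphi_{kl}$ has mean $\theta_k$. Consider its decreasing rearrangement with respect to the normalized measure on $Y_l$. The integral of this rearrangement over $(0,t)$ is at most
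$$
\sum_kb_{lk}^*\min(t,\theta_k)=\int_0^t\bigl(B^*\one_{\{\theta>a\}}\bigr)_l\,da,\qquad0<t\le1 .
$$
The integrand is nonincreasing in $a$. The Hardy--Littlewood--P\'olya majorization inequality, applied on each fibre, yields
$$
\|S^*\one_E\|_{p'}^{p'}\le\int_0^1\|B^*\one_{\{\theta>a\}}\|_{p'}^{p'}\,da\le\bigl(p'\|B\|_{p,\infty}\bigr)^{p'}\mu_1[E].
$$
For $g\ge0$ and $E=\{Sg>t\}$ we have $t\mu_1[E]\le\|g\|_p\|S^*\one_E\|_{p'}$, and the result follows.
\end{proof}

A \emph{$k$-line} $\lambda$ in the grid $\{0,\dots,D-1\}^N$ is obtained by prescribing the coordinates $z_j=\lambda_j$ for all $j\ne k$. A \emph{grid matrix} is an incidence matrix $I=(\one_{\{z\in\lambda\}})$, whose rows are indexed by a set $\Lambda$ of such lines, of any directions, and whose columns are indexed by a set $Z$ of grid points.

\begin{lemma}\label{lem:grid}
Let $B$ be a square matrix with positive entries, and let $\tau$ be its smallest entry. There are a matrix $\widetilde B$ with $\frac12B\le\widetilde B\le B$ entrywise, and a grid matrix $I$, such that $\tau I$ is a cover of a cover of $\widetilde B$.
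\end{lemma}

\begin{proof}
Put $m_{kl}=\lfloor b_{kl}/\tau\rfloor$ and $\widetilde B=(\tau m_{kl})$. Take an integer $m>\max m_{kl}$, and replace $m_{kl}$ by a circulant $m\times m$ matrix of zeros and ones with $m_{kl}$ ones in each row. This gives a cover $(\tau a_{kl})$ of $\widetilde B$, of some size $N\times N$ with $N\ge2$, where $a_{kl}\in\{0,1\}$.

Let $\Gamma=(\Z/2\Z)^N\times\Z/N\Z$. For $1\le k\le N$, let $G_k$ be the subgroup on which the $k$th coordinate vanishes. These subgroups have the same size $D$, so we may identify $G_1\times\dots\times G_N$ with $\{0,\dots,D-1\}^N$. The map $\chi(z)=z_1+\dots+z_N$ is onto $\Gamma$, and it sends each $k$-line bijectively onto a coset of $G_k$. Let $\Lambda_k$ be the set of $k$-lines on which the $k$th coordinate of $\chi$ equals $1$, and let
$$
Z_l=\chi^{-1}(a_{1l},\dots,a_{Nl},l).
$$
All these sets are nonempty, and the $Z_l$ are disjoint. If $a_{kl}=0$, no line of $\Lambda_k$ meets $Z_l$. If $a_{kl}=1$, every line of $\Lambda_k$ contains exactly one point of $Z_l$, and every point of $Z_l$ lies on exactly one line of $\Lambda_k$. Take $\Lambda=\bigcup_k\Lambda_k$ and $Z=\bigcup_lZ_l$.
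\end{proof}

\subsection{The configurations in dimensions three and four}

\begin{lemma}\label{lem:configuration}
Let $I$ be a grid matrix, $0<\eps<1$ and $n\in\{3,4\}$. There are a cover $S_0$ of $I$, and a cover $S_1$ with the same fibres of a matrix whose entries exceed those of $I$ by at most $\eps$, with the following property. Their rows and columns can be identified with sets $X,Y\subset\Z^n$ so that, for some $\alpha:X\to(0,\infty)$,
$$
\alpha\,S_0\phi\lesssim\cM_{n,\beta}\,\phi\lesssim\alpha\,S_1\phi\quad\text{on }X
$$
for every $\phi\ge0$ supported in $Y$. If $n=4$, the function $\alpha$ is constant.
\end{lemma}

\begin{proof}
Throughout, $z\in Z$, $\lambda\in\Lambda$, and $k$ is the direction of $\lambda$. Put
$$
s_i(z)=\sum_{j>i}D^{j-1}z_j\quad(0\le i\le N),\qquad s(\lambda)=\sum_{j>k}D^{j-1}\lambda_j .
$$
Fix an integer $b\ge1/\eps$. For a large integer $H$, let
$$
K=\lceil H^{2\beta}\rceil,\qquad h(\lambda)=\bigl\lceil H\bigl(K^{N-k}b^{s(\lambda)}\bigr)^{1/\beta}\bigr\rceil,
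$$
$$
t(z)=\sum_{j=1}^NH^{2(N-j)}z_j,\qquad t(\lambda)=\sum_{j<k}H^{2(N-j)}\lambda_j-h(\lambda).
$$
As $H\to\infty$ with the other data fixed, $h(\lambda)$ has the exact order $H^{2(N-k)+1}$. We may therefore fix $H>D$ so large that the following hold.
\begin{enumerate}
\item[(a)] If $z_j=\lambda_j$ for all $j<k$, then $h(\lambda)\le t(z)-t(\lambda)\le2h(\lambda)$.
\item[(b)] Otherwise, let $j<k$ be the first index with $z_j\ne\lambda_j$. Then $t(z)-t(\lambda)$ has the sign of $z_j-\lambda_j$, and its modulus is at least $\eps^{-1/\beta}h(\lambda)$.
\end{enumerate}
In both constructions the last coordinate will be $Ft(z)$ for columns and $Ft(\lambda)$ for rows. The integer $F$ is chosen last, larger than all differences in the other coordinates. Distances between rows and columns are then given by the last coordinate.

\smallskip
\emph{The case $n=3$.} The fibres are single points, namely
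$$
y(z)=\bigl(s_0(z),\,-s_0(z),\,Ft(z)\bigr),\qquad
x(\lambda)=\bigl(s(\lambda),\,1-D^k-s(\lambda),\,Ft(\lambda)\bigr).
$$
Both maps are injective. In the first two coordinates, $x(\lambda)\preceq y(z)$ means that $s(\lambda)\le s_0(z)<s(\lambda)+D^k$. Equivalently, $z_j=\lambda_j$ for all $j>k$. By (a) and (b), we can apply \eqref{eq:nearfar} with $R=Fh(\lambda)$ and $E=\{y(z):z\in\lambda\cap Z\}$. This gives the lemma with $\alpha=(Fh(\lambda))^{-\beta}$, with $S_0=I$, and with $S_1$ obtained by adding $\eps$ to every entry of $I$.

\smallskip
\emph{The case $n=4$.} Here the sizes of the fibres will compensate for the factor $h(\lambda)^{-\beta}$. Let $\mathcal I_j(i)$ be the partition of $[0,1)$ into half-open intervals of length $b^{-D^{j-1}i}$. The fibre over $z$ consists of the words
$$
y=(J_1,c_1,\dots,J_N,c_N),\qquad J_j\in\mathcal I_j(z_j),\quad c_j\in\{1,\dots,K\}.
$$
The fibre over $\lambda$ consists of the words, labelled by $\lambda$,
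$$
x=(J_1,c_1,\dots,J_{k-1},c_{k-1},J_k),
$$
where $J_j\in\mathcal I_j(\lambda_j)$ and $c_j\in\{1,\dots,K\}$ for $j<k$, and $J_k\in\mathcal I_k(D-1)$.

From each word we form two numerical sequences. In the first, each interval is replaced by its right endpoint. In the second, each interval is replaced by minus its left endpoint, and each $c_j$ by $-c_j$. Order the sequences of each kind lexicographically, with a sequence preceding its extensions. The first two coordinates of a word are the ranks of its two sequences, equal sequences having equal rank. The third coordinate is $-s_0(z)$ for $y$ and $1-D^k-s(\lambda)$ for $x$. The first two coordinates determine the word, and the third then determines the label. Thus both embeddings are injective.

We claim that $x\preceq y$ if and only if
\begin{equation}\label{eq:relation}
\text{the first $2k-2$ letters agree},\qquad J_k(x)\subset J_k(y),\qquad s_k(z)\le s(\lambda).
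\end{equation}
The last condition is exactly the inequality between the third coordinates. The first two conditions give the inequalities in the first two coordinates and, by (a), in the fourth.

Conversely, let $x\preceq y$, and suppose that the words first differ within the first $2k-2$ letters. If they do so at $c_j$, then the first two coordinates give opposite strict inequalities between $c_j(x)$ and $c_j(y)$, which is impossible. If they do so at $J_j$, then the first two coordinates give $J_j(x)\subsetneq J_j(y)$. Hence $z_j<\lambda_j$, while $z_i=\lambda_i$ for $i<j$. By (b), this contradicts the inequality in the fourth coordinate. So the first $2k-2$ letters agree, and the next letter gives $J_k(x)\subset J_k(y)$. This proves the claim.

Suppose that $z_j=\lambda_j$ for $j<k$ and $s_k(z)\le s(\lambda)$. By \eqref{eq:relation}, each $x$ over $\lambda$ precedes exactly $K^{N-k+1}b^{s_k(z)}$ words over $z$. Also, all words over $z$ are preceded by the same number of words over $\lambda$. For any other $z$, no word over $\lambda$ precedes a word over $z$. Consequently
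$$
S_1\phi(x)=\frac1{K^{N-k+1}b^{s(\lambda)}}\sum_{y\succeq x}\phi(y)
$$
is a cover of the matrix with entries $b^{s_k(z)-s(\lambda)}$ in the first case and $0$ in the second. These entries equal $1$ if $z\in\lambda$, and are at most $1/b\le\eps$ otherwise. Let $S_0$ be obtained from $S_1$ by replacing the blocks with $z\notin\lambda$ by zero. By (a), we can apply \eqref{eq:nearfar} with $R=Fh(\lambda)$ and $E'=\varnothing$. The choice of $h(\lambda)$ gives
$$
\cM\phi(x)\simeq(Fh(\lambda))^{-\beta}K^{N-k+1}b^{s(\lambda)}S_1\phi(x)\simeq K(FH)^{-\beta}S_1\phi(x).
$$
So we may take $\alpha=K(FH)^{-\beta}$.
\end{proof}

\begin{proposition}\label{prop:lattice-universal}
Suppose that $q=p$ and $n\ge3$, or that $q=\infty$ and $n\ge4$. Let $B$ be a square matrix with positive entries. There are finitely supported $\mu,\nu$ on $\Z^n$, disjointly supported $g_l\ge0$ of norm one in $\ell^p(\nu)$, and disjointly supported $\alpha_k\ge0$ of norm one in $\ell^p(\mu)$, such that
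$$
\cM\Bigl(\nu\sum_lc_lg_l\Bigr)\simeq(Bc)_k\,\alpha_k\quad\text{on }\{\alpha_k>0\}
$$
for all $c\ge0$, and $\cN_q(\mu,\nu)\simeq\|B\|_{\ell^p\to\ell^{p,q}}$.
\end{proposition}

\begin{proof}
Give each row and column of $B$ mass one. Apply Lemma~\ref{lem:grid}, and then Lemma~\ref{lem:configuration}, with $n=3$ if $q=p$ and $n=4$ if $q=\infty$. Choose $\eps\le1/|Z|$ so small that the $\Lambda\times Z$ matrix with all entries $\tau\eps$ has norm at most $\|B\|_{p,q}$. Lemma~\ref{lem:cover} then gives
$$
\|\tau S_0\|_{p,q}\simeq\|B\|_{p,q},\qquad\|\tau S_1\|_{p,q}\lesssim\|B\|_{p,q}.
$$
Let $\mu_1$ and $\nu_1$ be the masses on $X$ and $Y$ inherited through the three covers. Define
$$
\mu=(\tau/\alpha)^p\mu_1\ \text{ on }X,\qquad\nu=\nu_1^{1-p'}\ \text{ on }Y,
$$
and extend both by zero. Then $\|g\nu\|_{\ell^p(\nu_1)}=\|g\|_{\ell^p(\nu)}$. Multiplication by $\alpha/\tau$ is an isometry from $\ell^{p,q}(\mu_1)$ to $\ell^{p,q}(\mu)$; for $q=\infty$ this is where we need $\alpha$ to be constant. Hence $\cN_q(\mu,\nu)\simeq\|B\|_{p,q}$.

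Let $g_l=1/\nu$ on the points lying over column $l$ of $B$, and let $\alpha_k=\alpha/\tau$ on the points lying over row $k$. Both are zero elsewhere, and both have norm one. The function $\phi=\nu\sum c_lg_l$ equals $c_l$ over column $l$. Over row $k$ we therefore have $\tau S_0\phi=(\widetilde Bc)_k$ and
$$
\tau S_1\phi\le(\widetilde Bc)_k+\tau\eps|Z|\max_lc_l\le2(Bc)_k,
$$
because all entries of $B$ are at least $\tau$. This proves the pointwise statement.
\end{proof}

\subsection{Two examples in lower dimensions}
Let $m\ge1$, and let $\mathcal J$ be the family of dyadic blocks $J=\{a,\dots,b\}$ in $\{0,\dots,2^m-1\}$. Then $\sum_{J\in\mathcal J}|J|=(m+1)2^m$. The first example uses a dyadic version of the finite Hardy operator of \cite{Wang}.

\begin{example}\label{ex:testing}
In $\Z^2$, for an integer $H\ge2^m$, for $0\le i<2^m$ and for $J=\{a,\dots,b\}\in\mathcal J$, put
$$
x(i)=(i,-H^{i+1}),\quad\mu(x(i))=H^{-(i+1)\beta p},\qquad
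y(J)=(b,H^{a+1}),\quad\nu(y(J))=|J|^{1-p'} .
$$
Then $x(i)\preceq y(J)$ means that $i\le b$. In that case the distance lies in $[H^{i+1},2H^{i+1}]$ if $i\in J$, and is at least $H^{i+2}$ otherwise. Identify $J$ with $y(J)$. By \eqref{eq:nearfar},
$$
3^{-\beta}\sum_{J\ni i}\phi(J)\le\mu(x(i))^{1/p}\cM\phi(x(i))\le\sum_{J\ni i}\phi(J)+H^{-\beta}\phi[\mathcal J].
$$
The function $g=1/\nu$ on $\mathcal J$ has $\|g\|_{\ell^p(\nu)}^p=(m+1)2^m$, and each $i$ lies in $m+1$ blocks. Thus
$$
\cN_p(\mu,\nu)\gtrsim(m+1)^{1/p'} .
$$
On the other hand, the numbers $\nu(J)$, $J\ni i$, form a geometric progression, and $|J|\nu(J)^p=\nu(J)$. Hence, for $E\subset\mathcal J$,
$$
\sum_i\Bigl(\sum_{J\in E,\ J\ni i}\nu(J)\Bigr)^p\lesssim\sum_{J\in E}|J|\nu(J)^p=\nu[E].
$$
For large $H$ we also have $2^mH^{-\beta p}\nu[E]^p\le\nu[E]$. This proves the following inequality for indicator functions:
\begin{equation}\label{eq:lattice-testing}
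\|\cM(g\nu)\|_{\ell^p(\mu)}^p\lesssim\sum_yg(y)\nu(y),\qquad0\le g\le1 .
\end{equation}
The general case follows from $g=\int_0^1\one_{\{g>t\}}dt$ and convexity.
\end{example}

\begin{example}\label{ex:averages}
In $\Z^3$, with $r_J=2^m\lceil|J|^{1/\beta}\rceil$, put
$$
x(J)=(a,-b,-r_J),\quad\mu(x(J))=2^{m\beta p}|J|,\qquad y(i)=(i,-i,0),\quad\nu(y(i))=1 .
$$
Then $x(J)\preceq y(i)$ means that $i\in J$, and in that case the distance is $r_J$. So $\cM\nu(x(J))\simeq2^{-m\beta}$ for every $J$. The function $g=1$ gives
$$
\cN_\infty(\mu,\nu)\gtrsim(m+1)^{1/p}.
$$
Now fix $r$, and let $\delta_J=2^{m\beta}|J|r^{-\beta}$. The average $\cT_r(g\nu)(x(J))$ vanishes unless $\delta_J\le1$. By H\"older's inequality,
$$
\mu(x(J))\,\cT_r(g\nu)(x(J))^p\le\delta_J^p\sum_{i\in J}|g(y(i))|^p .
$$
Summing a geometric series for each $i$, we obtain
\begin{equation}\label{eq:lattice-averages}
\sup_r\|\cT_r(g\nu)\|_{\ell^p(\mu)}\lesssim\|g\|_{\ell^p(\nu)} .
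\end{equation}
\end{example}

\section{Continuous examples}

From now on $\beta=d$, and implicit constants depend only on $d$ and $p$. Let $\mu,\nu\ge0$ have supports $X,Y\subset\Z^n$. We say that a pair $(w,v)$ on $\R^d$ \emph{realizes} $(\mu,\nu)$ if there are pairwise disjoint boxes $\widehat U_x$ $(x\in X)$ and $V_y$ $(y\in Y)$, and boxes $U_x\subset\widehat U_x$, with the following properties.
\begin{enumerate}
\item[(R1)] $w(U_x)=\mu(x)$, $w(\widehat U_x)\le2\mu(x)$ and $\sigma(V_y)=\nu(y)$.
\item[(R2)] If $f=\sum_yg(y)\one_{V_y}$ with $g\ge0$, then $M_d^+(f\sigma)\simeq\cM(g\nu)(x)$ on $U_x$.
\item[(R3)] If $0\le f\in L^p(\sigma)$ and $\bar f(y)=\nu(y)^{-1}\int_{V_y}f\sigma$, then for all $h>0$,
$$
T_h(f\sigma)\le4^d\sum_x\cT_{\lceil h\rceil}(\bar f\nu)(x)\one_{\widehat U_x}+\mathcal Ef,
$$
where $\mathcal Ef$ is independent of $h$ and $\|\mathcal Ef\|_{L^p(w)}\lesssim\|f\|_{L^p(\sigma)}$.
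\end{enumerate}
Since $\|\bar f\|_{\ell^p(\nu)}\le\|f\|_{L^p(\sigma)}$, these properties imply
\begin{equation}\label{eq:transfer}
\cN_q(\mu,\nu)\lesssim\|M_d^+\|_{L^p(v)\to L^{p,q}(w)}\lesssim1+\cN_q(\mu,\nu).
\end{equation}

For $y\in\Z^n$, put $y^*=y+(\frac12,\dots,\frac12)$. If $|\xi-x|<1/8$ and $|\eta-y^*|<1/8$, then $\eta_j-\xi_j\in y_j-x_j+(\frac14,\frac34)$ for every $j$. Hence, for integers $r\ge1$ and real $h>0$,
\begin{equation}\label{eq:geometry}
\begin{aligned}
y-x\in\{0,\dots,r-1\}^n&\ \Longrightarrow\ \eta-\xi\in[0,r]^n,\\
\eta-\xi\in[0,h]^n&\ \Longrightarrow\ y-x\in\{0,\dots,\lceil h\rceil-1\}^n\ \text{ and }\ \lceil h\rceil\le4h .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:two-weights}
If $n=d$ and $\mu$ is bounded, then $(\mu,\nu)$ is realized by a pair of weights.
\end{lemma}

\begin{proof}
Let $U_x=\widehat U_x=\{|\xi-x|<1/8\}$, $V_y=\{|\eta-y^*|<1/8\}$ and $V=\bigcup V_y$. Put
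$$
w=4^d\sum_x\mu(x)\one_{U_x},\qquad\sigma=4^d\sum_y\nu(y)\one_{V_y}+\delta\one_{V^c},\qquad v=\sigma^{1-p}.
$$
Then (R1) is clear, and \eqref{eq:geometry} gives (R2) and (R3) with $\mathcal Ef=M_d^+(\delta f\one_{V^c})$. By the unweighted maximal theorem, $\|\mathcal Ef\|_{L^p(w)}\lesssim\|w\|_\infty^{1/p}\delta^{1/p'}\|f\|_{L^p(\sigma)}$. It remains to choose $\delta>0$ small.
\end{proof}

With one more coordinate, both lattice weights can be carried by a single weight on a thin slab.

\begin{proposition}\label{prop:one-weight}
If $n=d-1\ge1$ and $X,Y$ are finite, then $(\mu,\nu)$ is realized by a pair $(w,w)$. Moreover, $w$ and $1/w$ are bounded, and all the boxes lie in $\R^n\times[0,1)$.
\end{proposition}

\begin{proof}
Let $0<\eps<1$ be small, and let $L=\eps^{-1/(2dpp')}$. The function
$$
\Theta(\rho)=\eps\int_{\{\xi\in\R^n:\,|\xi|<\rho\}}e^{L(\rho-|\xi|)}\,d\xi
$$
increases continuously from $0$ to $\infty$. Define $\rho_x$ and $\rho'_y$ by $\Theta(\rho_x)=2\mu(x)$ and $\Theta(\rho'_y)=\nu(y)$. Since $\Theta(1/8)\ge\eps\,8^{-n}e^{L/16}\to\infty$ as $\eps\to0$, we may assume that all these radii are less than $1/8$. Define $W$ on $\R^n$ by
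$$
\log W(\xi)=L\sum_x(\rho_x-|\xi-x|)_+-(p-1)L\sum_y(\rho'_y-|\xi-y^*|)_+ .
$$
The summands have disjoint supports, so $\log W$ is Lipschitz with constant at most $pL$. For $(\xi,t)\in\R^n\times\R$, put
$$
w(\xi,t)=\begin{cases}\min W,&t<0,\\ W(\xi),&0\le t\le\eps,\\ \max W,&t>\eps.\end{cases}
$$
The boxes are
$$
\widehat U_x=\{|\xi-x|<\rho_x\}\times[0,\eps],\qquad
U_x=\widehat U_x\cap\{t\le\eps/2\},\qquad
V_y=\{|\eta-y^*|<\rho'_y\}\times[0,\eps].
$$
Write $U=\bigcup\widehat U_x$ and $V=\bigcup V_y$. Since $(p-1)(p'-1)=1$, property (R1) holds.

By \eqref{eq:geometry}, for $f\ge0$,
\begin{equation}\label{eq:main-term}
T_h(f\sigma\one_V)\le4^d\,\cT_{\lceil h\rceil}(\bar f\nu)(x)\quad\text{on }\widehat U_x .
\end{equation}
This gives the upper bound in (R2). If $z\in U_x$ and $y-x\in\{0,\dots,r-1\}^n$, then $z+[0,r]^d$ contains $V_y\cap\{t\ge\eps/2\}$, which has $\sigma$-measure $\nu(y)/2$. This gives the lower bound.

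To prove (R3), split the integral defining $T_h(f\sigma)(z)$ according to the position of the variable $z'\succeq z$. The points with $w(z)\le3^pw(z')$ contribute at most
\begin{equation}\label{eq:tame}
3\,w(z)^{-1/p}M_d^+(f\sigma w^{1/p})(z).
\end{equation}
By the unweighted maximal theorem, this function has $L^p(w)$ norm $\lesssim\|f\|_{L^p(\sigma)}$.

Now suppose that $z=(\xi,t)\preceq z'=(\eta,t')$ and $w(z)>3^pw(z')$. Then both points lie in the slab $\Sigma=\R^n\times[0,\eps]$, and the Lipschitz bound gives $|\xi-\eta|>1/L$. Moreover $z\in U$ or $z'\in V$, since $w\le1$ on $\Sigma\setminus U$ and $w\ge1$ on $\Sigma\setminus V$. The case in which both hold is covered by \eqref{eq:main-term}. In the other two cases we bound the kernel of $T_h$ by
$$
k(\xi-\eta)=|\xi-\eta|^{-d}\one_{\{|\xi-\eta|>1/L\}},\qquad
\|k\|_{L^p(\R^n)}+\|k\|_{L^{p'}(\R^n)}\lesssim L^d .
$$
Since $\sigma\le1$ on $\Sigma\setminus V$, H\"older's inequality gives
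$$
\Bigl\|\one_U\int_{\Sigma\setminus V}k(\xi-\eta)f\sigma\,dz'\Bigr\|_{L^p(w)}\lesssim\mu[X]^{1/p}\eps^{1/p'}L^d\|f\|_{L^p(\sigma)} .
$$
Since $w\le1$ on $\Sigma\setminus U$, Minkowski's inequality gives
$$
\Bigl\|\one_{\Sigma\setminus U}\int_Vk(\xi-\eta)f\sigma\,dz'\Bigr\|_{L^p(w)}\lesssim\eps^{1/p}L^d\int_Vf\sigma\le\nu[Y]^{1/p'}\eps^{1/p}L^d\|f\|_{L^p(\sigma)} .
$$
As $L^d=\eps^{-1/(2pp')}$, both coefficients are at most $1$ for small $\eps$. Let $\mathcal Ef$ be the sum of these two functions and \eqref{eq:tame}. Then (R3) holds.
\end{proof}

Proposition~\ref{prop:one-weight} and \eqref{eq:transfer} prove Theorem~\ref{thm:lifting}.

\section{Proofs of the remaining theorems}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply Proposition~\ref{prop:lattice-universal} with $\beta=d$, taking $n=d-1$ for one weight and $n=d$ for two weights. Realize the resulting pair $(\mu,\nu)$ by Proposition~\ref{prop:one-weight} or Lemma~\ref{lem:two-weights}, respectively. Put
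$$
f_l=\sigma\sum_yg_l(y)\one_{V_y},\qquad\psi_k=\sum_x\alpha_k(x)\one_{U_x}.
$$
By (R1), $\|f_l\|_{L^p(v)}=\|\psi_k\|_{L^p(w)}=1$. The pointwise statement follows from (R2). The comparison of norms follows from \eqref{eq:transfer}, since $\|B\|_{\ell^p\to\ell^{p,q}}\ge1$.
\end{proof}

\subsection{The two counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
For $m\ge1$, let $(\mu_m,\nu_m)$ be the pair of Example~\ref{ex:testing} in case (i), and of Example~\ref{ex:averages} in case (ii), with $\beta=d$.

We first check that the upper bounds pass to any realization. If $f=\one_E$ with $\sigma(E)<\infty$, then $0\le\bar f\le1$ and $\sum\bar f\nu\le\sigma(E)$. So (R3) and \eqref{eq:lattice-testing} give the testing inequality in (i). Likewise, (R3) and \eqref{eq:lattice-averages} give the uniform bound for the averages in (ii). The constants do not depend on $m$.

For one weight, take $n=d-1$, and let $w_m$ be given by Proposition~\ref{prop:one-weight}. Let $\Sigma_0=\R^n\times(-\infty,1)$ and $\Sigma_m=\R^n\times[m,m+1)$ for $m\ge1$. Put $w=1$ on $\Sigma_0$ and
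$$
w(\xi,t)=a_mw_m(\xi,t-m)\quad\text{on }\Sigma_m .
$$
Since $w_m$ and $1/w_m$ are bounded, we can choose the constants $a_m$ successively so that $\inf_{\Sigma_m}w\ge\sup_{\Sigma_{m-1}}w$. Then $w$ and $\sigma$ are locally bounded. If $z\preceq z'$, then $w(z)\le w(z')$ unless both points lie in the same $\Sigma_m$ with $m\ge1$. Therefore
$$
T_h(f\sigma)\le w^{-1/p}M_d^+(f\sigma w^{1/p})+\sum_{m\ge1}\one_{\Sigma_m}T_h(f\sigma\one_{\Sigma_m}).
$$
The first term is bounded from $L^p(\sigma)$ to $L^p(w)$, and the other terms have disjoint supports. The inequalities in question are unchanged when a weight is translated or multiplied by a constant. Adding $p$th powers shows that $w$ satisfies the testing inequality in case (i), and the uniform bound for the averages in case (ii). On the other hand, (R2) involves only boxes inside $\Sigma_m$. It gives, for every $m$,
$$
\|M_d^+\|_{L^p(w)\to L^p(w)}\gtrsim(m+1)^{1/p'}\ \text{ in (i)},\qquad
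\|M_d^+\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim(m+1)^{1/p}\ \text{ in (ii)} .
$$

For two weights, take $n=d$. Replace $(\mu_m,\nu_m)$ by $(a_m\mu_m,a_m^{1-p'}\nu_m)$, with $a_m>0$ so small that $a_m\mu_m\le1$. This changes none of the lattice estimates. As in \cite{Wang}, translate the pairs far apart in the direction $(1,-1,0,\dots,0)$, so that points from different pairs are never comparable. The sum $(\mu,\nu)$ of the translated pairs satisfies \eqref{eq:lattice-testing} and $\cN_p(\mu,\nu)=\infty$ in case (i). It satisfies \eqref{eq:lattice-averages} and $\cN_\infty(\mu,\nu)=\infty$ in case (ii). Lemma~\ref{lem:two-weights} and \eqref{eq:transfer} complete the proof.
\end{proof}

\end{document}
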